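# Stationary states, amenable subgroups and ℓ²-Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countable group with a nonzero ℓ²-Betti number, in any degree, satisfies Powers averaging along every generating random walk, uniformly over all elements outside its finite amenable radical. When that radical is trivial, the canonical trace is therefore the only stationary state on the reduced C\*-algebra, for every generating measure. We then show that amenable subgroups do not detect stationary states in general: there is a finitely generated group with no nontrivial amenable stationary random subgroup on which every finitely supported generating measure has a non-canonical stationary state. Finally, we characterize the groups admitting non-canonical stationary states, nontrivial amenable stationary random subgroups, or non-free Poisson boundaries. These results answer the questions of Cascioli, Gilabert Vio and Silva.

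## 1. Introduction

Let $G$ be a countable group with left regular representation $\lambda$, and write $h^g=g^{-1}hg$. A probability measure $\mu$ on $G$ is *generating* if its support generates $G$ as a semigroup. Define
$$P_\mu(a)=\sum_g\mu(g)\,\lambda(g)^{-1}a\,\lambda(g),\qquad a\in C_r^*(G).$$
A state $\phi$ is *$\mu$-stationary* if $\phi\circ P_\mu=\phi$. The measure $\mu$ is *C\*-simple* if the canonical trace is the only such state.

An *amenable $\mu$-SRS* (stationary random subgroup) is a $\mu$-stationary probability measure on the compact space of amenable subgroups of $G$. It is *nontrivial* if it differs from $\delta_{\{e\}}$. It is a *boundary SRS* if it is an equivariant image of the Poisson boundary.

### Previous results

Amenable subgroups control both the traces and the ideals of $C_r^*(G)$. The trace is unique exactly when there is no nontrivial amenable invariant random subgroup [BKKO, BDL]. The algebra is simple exactly when there is no nontrivial amenable uniformly recurrent subgroup [Ke]. Hartman and Kalantar [HK] proved that simplicity is also equivalent to the existence of a C\*-simple measure, and to the existence of a measure with no nontrivial amenable SRS.

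Deciding whether a *given* measure is C\*-simple has required further structure. In [HK], all generating measures are shown to be C\*-simple on hyperbolic groups, mapping class groups and finitely generated linear groups with trivial amenable radical. The same is shown for finitely supported generating measures on $\mathrm{Out}(F_n)$. Results under rapid decay hypotheses appear in [AGKP].

A group with a nonzero ℓ²-Betti number has finite amenable radical [CG]. It also has no amenable *normalish* subgroup [BFS], meaning one for which every finite intersection of conjugates is infinite. If its radical is trivial, it is therefore C\*-simple [BKKO].

Cascioli, Gilabert Vio and Silva [CGS] showed that such a group has no nontrivial amenable *boundary* SRS. They also gave a sufficient condition for a group to have one. They asked:

1. Which groups have a nontrivial amenable SRS for some generating measure? (Question 1.)
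2. Apart from finite examples, does an amenable SRS force all ℓ²-Betti numbers to vanish? Must an ergodic SRS be normalish? (Question 2.)
3. Is a measure with no nontrivial amenable SRS necessarily C\*-simple? (After Proposition 2.2.)

### New results

**Theorem A.** *Suppose that $\beta_n^{(2)}(G)\ne0$ for some $n$, and let $R$ be the finite amenable radical of $G$. Then for every generating measure $\mu$,*
$$\lim_{k\to\infty}\ \sup_{h\in G\setminus R}\ \Big\|\sum_{g\in G}\mu^{*k}(g)\,\lambda(h^g)\Big\|=0 .$$
*Consequently:*

1. *Every $\mu$-stationary state vanishes outside $R$. If $R=\{e\}$, every generating measure is C\*-simple.*
2. *Every amenable $\mu$-SRS is almost surely contained in $R$.*
3. *There is a finite set $Z\subset G$ such that $\bigcap_{z\in Z}zHz^{-1}\subset R$ for every amenable subgroup $H$.*
4. *$G$ has property (CS) of [BKKO]: for every unitary representation weakly contained in $\lambda$, some strong neighbourhood of the identity has preimage contained in $R$.*

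No finiteness or exactness assumption is made on $G$, and no moment or symmetry assumption on $\mu$. The theorem applies, for example, to $\mathrm{Out}(F_n)$ [GN] and to torsion groups with positive first ℓ²-Betti number [LO].

Part 2 answers the ℓ²-Betti number question affirmatively. The finite examples to be excluded are exactly the random subgroups of a finite normal subgroup, such as those in $S_3\times F_2$. The proof does not use Tucker-Drob's recent vanishing theorem for inner amenable groups [TD].

The third question has a negative answer, in contrast with the results on traces and ideals.

**Theorem B.** *There is a finitely generated torsion-free group on which no generating measure has a nontrivial amenable SRS, and no finitely supported generating measure is C\*-simple.*

For the first question, call a nonempty set $Q\subset G\setminus\{e\}$ *persistent* if for all finite $Q_0\subset Q$ and $Z\subset G$ there is $b\in G$ such that $q^{bz}\in Q$ for all $q\in Q_0$ and $z\in Z$. Put
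$$\operatorname{sp}(Q)=\inf_{m\in\operatorname{Prob}(Q)}\|\lambda(m)\|,\qquad \operatorname{am}(Q)=\inf_{m\in\operatorname{Prob}(Q)}\ \sup_{H\le G\text{ amenable}}m(H).$$

**Theorem C.** *Let $G$ be a countable group.*

*(a) Some generating measure is not C\*-simple if and only if there is a persistent set $Q$ with $\operatorname{sp}(Q)>0$.*

*(b) Some generating measure has a nontrivial amenable SRS if and only if there is a persistent set $Q$ with $\operatorname{am}(Q)>0$.*

*(c) The following are equivalent: the action on the Poisson boundary of some generating measure is not essentially free; some generating measure has a nontrivial amenable boundary SRS; some persistent set generates an amenable subgroup.*

Consider the following properties of $G$.

- **(I)** Every generating measure is C\*-simple.
- **(II)** No generating measure has a nontrivial amenable SRS.
- **(III)** The action on the Poisson boundary of every generating measure is essentially free.
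- **(IV)** $G$ is C\*-simple.

It is known that (I)⇒(II)⇒(III) [HK] and that (III)⇒(IV) [Al].

**Corollary D.** *None of these implications can be reversed, even for finitely generated groups. Moreover, some finitely generated group has a nontrivial ergodic amenable SRS, but no amenable normalish subgroup and no nontrivial finite normal subgroup.*

## 2. Two lemmas on random walks

We write $w_n=g_1\cdots g_n$ for the $\mu$-random walk, so that $P_\mu^n\lambda(h)=\mathbb E\,\lambda(h^{w_n})$. For a state $\phi$ we write $\phi(g)=\phi(\lambda(g))$. For a measure $\xi$ on $G$ we put $(g\xi)(y)=\xi(g^{-1}y)$, and $\wedge$ denotes the pointwise minimum. Recall that $0\le m\le m'$ implies $\|\lambda(m)\|\le\|\lambda(m')\|$.

A function $f$ on $G$ is *harmonic* if $f(z)=\sum_g\mu(g)f(zg)$ for all $z$.

**Lemma 2.1.** *Let $\mu$ be generating and let $f$ be a bounded real harmonic function. If $f(y_j)\to\sup f$, then $f(y_jz)\to\sup f$ for every $z\in G$.*

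*Proof.* Put $c=\sup f$ and choose $n$ with $\mu^{*n}(z)>0$. Then $0\le\mu^{*n}(z)(c-f(y_jz))\le c-f(y_j)$. ∎

**Lemma 2.2.** *Let $h\ne e$, and suppose that $\mathbb P(h^{w_n}\in Q)\ge p>0$ for all $n$. If $\operatorname{sp}(Q)>0$, then $\mu$ is not C\*-simple. If $\operatorname{am}(Q)>0$, then $\mu$ has a nontrivial amenable SRS.*

*Proof.* Let $m_N$ be the average of the laws of $h^{w_1},\dots,h^{w_N}$, and put $T_N=\frac1N\sum_{n=1}^NP_\mu^n$. Since $m_N(Q)\ge p$,
$$\|T_N\lambda(h)\|=\|\lambda(m_N)\|\ge p\operatorname{sp}(Q).$$
Choose states $\psi_N$ with $|\psi_N(T_N\lambda(h))|\ge p\operatorname{sp}(Q)/2$. Any cluster point of $\psi_N\circ T_N$ is stationary, and is nonzero at $h$ if $\operatorname{sp}(Q)>0$.

Similarly, choose amenable subgroups $H_N$ with $m_N(H_N)\ge p\operatorname{am}(Q)/2$. Average the laws of $w_nH_Nw_n^{-1}$ over $1\le n\le N$. Any cluster point is an amenable SRS that contains $h$ with probability at least $p\operatorname{am}(Q)/2$. ∎

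## 3. Proof of Theorem A

If the theorem fails, we obtain probability measures on $G$ that overlap their translates by a fixed amount, for an infinite conjugation-invariant family of translations. We use them to collapse $G$ at random so that many simplices are identified. The overlap may be small, so each vertex has to choose among several independent collapses. The first lemma shows that this choice need not be equivariant.

### 3.1. A vanishing criterion

Let $S\ni e$ be a finite symmetric subset of $G$, and let $G$ act on $G^S$ by left multiplication in every coordinate. An *equivariant random subset* $\Sigma\subset G^S$ is a measurable equivariant map from a probability-preserving $G$-space to the subsets of $G^S$. Its *intensity* is $\mathbb E\,|\{\sigma\in\Sigma:\sigma_e=e\}|$.

**Lemma 3.1.** *Suppose that for every such $S$ and every $\varepsilon>0$ there are a finite set $T\subset G$ and an equivariant random subset $\Sigma\subset G^S$ of intensity at most $\varepsilon$ with the following property. Almost surely, there exists a map $f:G\to G$ with*
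$$f(g)\in gT\quad\text{and}\quad(f(gu))_{u\in S}\in\Sigma\qquad\text{for all }g\in G.$$
*Then all ℓ²-Betti numbers of $G$ vanish.*

*Proof.* Let $K_S^n=\{(g_0,\dots,g_n):g_i^{-1}g_j\in S\text{ for all }i,j\}$. These sets exhaust the homogeneous bar complex, and $\ell^2(K_S^\bullet)$ is a complex of finitely generated Hilbert $G$-modules.

Fix $n$. For $S\subset S'$, project the cycles of $\ell^2(K_S^n)$ orthogonally to the harmonic space $\ker\partial\cap(\operatorname{im}\partial)^\perp$ of $\ell^2(K_{S'}^n)$. Let $V_{S,S'}$ be the closure of the image. The Cheeger–Gromov formula ([CG]; see also [Lü, Chapter 6]) reads
$$\beta_n^{(2)}(G)=\sup_S\inf_{S'\supset S}\dim_GV_{S,S'}.$$

Given $S$ and $\varepsilon$, take $\Sigma$ and $T$ as in the hypothesis, with $e\in T$. Put $S'=T^{-1}ST$ and $V=V_{S,S'}$. A map $f$ as in the hypothesis induces a chain map $f_*:\ell^2(K_S^\bullet)\to\ell^2(K_{S'}^\bullet)$. It is homotopic to the inclusion through the prism operator
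$$(g_0,\dots,g_m)\longmapsto\sum_i(-1)^i(g_0,\dots,g_i,f(g_i),\dots,f(g_m)).$$
All these operators are bounded, because $f$ is at most $|T|$-to-one. Hence $\langle v,f_*z\rangle=\langle v,z\rangle$ for every $v\in V$ and every cycle $z\in\ell^2(K_S^n)$.

Let $\Sigma^n$ consist of the tuples in $K_{S'}^n$ of the form $(\sigma_e,\sigma_{u_1},\dots,\sigma_{u_n})$ with $\sigma\in\Sigma$ and $u_i\in S$. Every $f_*z$ is supported on $\Sigma^n$. So a vector $v\in V$ vanishing on $\Sigma^n$ is orthogonal to all cycles $z$, and is therefore zero. Thus multiplication by $1_{\Sigma^n}$ is almost surely injective on $V$.

The essentially bounded equivariant random operators on $\ell^2(K_{S'}^n)$ form a von Neumann algebra with the finite trace
$$\operatorname{Tr}(a)=\mathbb E\sum_{\kappa\in K_{S'}^n,\ \kappa_0=e}\langle a\delta_\kappa,\delta_\kappa\rangle,$$
as in [Ga]. Let $p_V$ be the projection onto $V$. The operator $1_{\Sigma^n}p_V$ has right support $p_V$ and left support at most $1_{\Sigma^n}$. Therefore
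$$\dim_GV=\operatorname{Tr}(p_V)\le\operatorname{Tr}(1_{\Sigma^n})\le|S|^n\varepsilon .$$
Since $\varepsilon$ is arbitrary, $\beta_n^{(2)}(G)=0$. ∎

### 3.2. Two probabilistic lemmas

The first is a standard simultaneous coupling; see [AS].

**Lemma 3.2.** *For every finitely supported $\xi\in\operatorname{Prob}(G)$ there is an equivariant random map $\pi:G\to G$ with $\pi(g)\in g\operatorname{supp}\xi$ and $\mathbb P(\pi(g)=\pi(e))\ge\frac12\|\xi\wedge g\xi\|_1$ for all $g$.*

*Proof.* Let $(t_y)_{y\in G}$ be independent exponential variables of mean one. Let $\pi(g)$ be the point $y$ minimizing $t_y/(g\xi)(y)$. Put $\xi'=g\xi$. If $\xi(y),\xi'(y)>0$, then conditioning on $t_y$ gives
$$\mathbb P(\pi(e)=\pi(g)=y)=\Big(\sum_v\max\Big\{\frac{\xi(v)}{\xi(y)},\frac{\xi'(v)}{\xi'(y)}\Big\}\Big)^{-1}\ge\frac12\min\{\xi(y),\xi'(y)\}.$$
Sum over $y$. ∎

The next lemma combines minimality with the small-slice argument familiar from [NA].

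**Lemma 3.3.** *Let $G$ act on the right on a countably infinite set $I$, by $s\mapsto s^g$. Let $(A_s)_{s\in I}$ be events of measure at least $c>0$ in a standard probability space $(\Omega,\nu)$, and let $D\ge1$. Then there are a set $Y\subset G$, a finite set $F\subset G$ and events $(E_y)_{y\in Y}$ such that:*

*(a) $gF\cap Y\ne\emptyset$ for every $g\in G$;*

*(b) $\nu(E_{y_1}\cap\dots\cap E_{y_D})>0$ for all $y_1,\dots,y_D\in Y$;*

*(c) for all $y_1,\dots,y_D\in Y$, almost every point of $\prod_iE_{y_i}\subset\Omega^D$ lies in $\prod_iA_{s^{y_i}}$ for infinitely many $s\in I$.*

*Proof.* The set $\mathcal B=\{p\in L^2(\nu):0\le p\le1,\ \int p\ge c\}$ is compact and metrizable in the weak topology. Let $G$ act on $\mathcal B^G$ by $(gp)_y=p_{g^{-1}y}$. Define $p^s\in\mathcal B^G$ by $p^s_y=1_{A_{s^y}}$, so that $gp^s=p^{s^{g^{-1}}}$. The limits of sequences $p^{s_j}$ with distinct indices $s_j$ form a nonempty compact invariant set. Let $\mathcal M$ be a minimal nonempty closed invariant subset of it.

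Put $\rho=\sup_{p\in\mathcal M}\|p_e\|_2^2$ and $\delta=c^3/(32D)$. Choose $q\in\mathcal M$ with $\|q_e\|_2^2>\rho-\delta$. The set
$$O=\{p\in\mathcal M:\langle p_e,q_e\rangle>\rho-\delta\}$$
is open and nonempty, and $\|p_e-q_e\|_2^2<2\delta$ for $p\in O$. Define
$$Y=\{y:y^{-1}q\in O\},\qquad E_y=\{q_y>0\}.$$

By minimality, $\mathcal M=FO$ for some finite $F$. Applying this to $g^{-1}q$ gives (a).

The event $E=\{q_e\ge c/2\}$ has measure at least $c/2$. For $y\in Y$ we have $\|q_y-q_e\|_2^2<2\delta$, so $\nu(E\setminus E_y)\le8\delta/c^2=c/(4D)$. This gives (b).

For (c), choose distinct $s_j$ with $p^{s_j}\to q$. The indicators of $\prod_iA_{s_j^{y_i}}$ converge weakly to $\bigotimes_iq_{y_i}$. Let $N\subset\Omega^D$ be the set of points lying in only finitely many of these products. Dominated convergence gives $\int_N\bigotimes_iq_{y_i}=0$. Hence $N\cap\prod_iE_{y_i}$ is null. ∎

### 3.3. The main proposition

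Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Regard $G$ as a subgroup of its ultrapower $G^{\mathcal U}$, and fix a representing sequence $(s_k)$ for each $s\in G^{\mathcal U}$.

**Proposition 3.4.** *Let $I\subset G^{\mathcal U}$ be countably infinite and invariant under conjugation by $G$. Suppose that there are $c>0$ and finitely supported $\xi_k\in\operatorname{Prob}(G)$ with*
$$\lim_{k\to\mathcal U}\|\xi_k\wedge s_k\xi_k\|_1\ge c\qquad\text{for all }s\in I.$$
*Then all ℓ²-Betti numbers of $G$ vanish.*

*Proof.* We verify the hypothesis of Lemma 3.1. Fix $S$ and $\varepsilon$, and put $D=|S|$.

**Step 1: finitely many types.** Let $\pi_k^1,\pi_k^2,\dots$ be independent copies of the random map that Lemma 3.2 associates with $\xi_k$. Put $\Omega=\{0,1\}^I$. Define $\omega_k^j(g)\in\Omega$ by
$$\omega_k^j(g)_s=1\iff\pi_k^j(gs_k)=\pi_k^j(g).$$
Its law $\nu_k$ does not depend on $j$ or $g$. Let $\nu=\lim_{\mathcal U}\nu_k$ in the weak\* topology. The clopen sets $A_s=\{\omega:\omega_s=1\}$ satisfy $\nu(A_s)\ge c/2$. Lemma 3.3 provides $Y$, $F$ and $(E_y)$. Choose $r:G\to Y$ with $r(g)\in gF$.

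The *type* of $g\in G$ is
$$\theta(g)=(g^{-1}r(gu))_{u\in S}\in(SF)^S.$$
Let $\Theta$ be the finite set of types that occur. For each $\theta\in\Theta$ choose an element $g_\theta$ of that type, and put
$$y(\theta,u)=g_\theta\theta_u=r(g_\theta u)\in Y.$$
Let $W$ be the finite set of all the $y(\theta,u)$.

**Step 2: constants.** By Lemma 3.3(b), there is $\alpha>0$ such that every intersection of at most $D$ sets $E_y$, $y\in W$, has measure greater than $2\alpha$. The number
$$p_L=2^{|W|}\,\mathbb P(\operatorname{Bin}(L,\alpha)<D^2)$$
decays exponentially in $L$. We can therefore choose first $L\ge D^2$ and then $M$ so that
$$|\Theta|\,L^D\,(Dp_L+2/M)<\varepsilon. \tag{1}$$

For a finite set $I_0\subset I$, let $B_\theta$ be the clopen set of those $(\omega_u)\in\Omega^S$ for which fewer than $M$ elements $s\in I_0$ satisfy
$$\omega_u\in A_{s^{y(\theta,u)}}\quad\text{for all }u\in S.$$
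By Lemma 3.3(c), we can choose $I_0$ so that $\nu^S\big(B_\theta\cap\prod_uE_{y(\theta,u)}\big)<1/(2M)$ for all $\theta$.

Approximate the sets $E_y$, $y\in W$, closely in $\nu$-measure by clopen sets $C_y$. Then for $\mathcal U$-almost all $k$:

- (i) every intersection of at most $D$ sets $C_y$ has $\nu_k$-measure greater than $\alpha$;
- (ii) $\nu_k^S\big(B_\theta\cap\prod_uC_{y(\theta,u)}\big)<1/M$ for all $\theta\in\Theta$;
- (iii) the elements $s_k$, $s\in I_0$, are distinct, and $(s^y)_k=(s_k)^y$ for $s\in I_0$ and $y\in W$.

Fix such a $k$, and write $\pi^j,\omega^j$ for $\pi_k^j,\omega_k^j$.

**Step 3: the sparse set.** Call $v\in G$ *poor* if, for some $W'\subset W$ with $|W'|\le D$, fewer than $D^2$ labels $j\le L$ satisfy $\omega^j(v)\in\bigcap_{y\in W'}C_y$. By (i), each $v$ is poor with probability at most $p_L$.

Fix $\theta\in\Theta$ and an injection $\mathbf j:S\to\{1,\dots,L\}$. Define an equivariant random map $\Pi=\Pi_{\theta,\mathbf j}:G\to G^S$ by
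$$\Pi(g)=(\pi^{\mathbf j(u)}(g\theta_u))_{u\in S}.$$
Call $g$ *active* for $(\theta,\mathbf j)$ if some $g\theta_u$ is poor, or if $\omega^{\mathbf j(u)}(g\theta_u)\in C_{y(\theta,u)}$ for all $u$. Let $\Sigma_{\theta,\mathbf j}$ be the image under $\Pi$ of the active elements, and put $\Sigma=\bigcup_{\theta,\mathbf j}\Sigma_{\theta,\mathbf j}$. This is an equivariant random subset of $G^S$.

Call $g$ *light* if its $\Pi$-fibre has fewer than $M$ elements. The probability that $g$ is active and light does not depend on $g$, so we compute it at $g_\theta$. Write $y_u=y(\theta,u)$. Since $\mathbf j$ is injective, the tuple $(\omega^{\mathbf j(u)}(y_u))_u$ has law $\nu_k^S$. If this tuple lies outside $B_\theta$, then by (iii) at least $M$ elements $s\in I_0$ satisfy
$$\pi^{\mathbf j(u)}(s_ky_u)=\pi^{\mathbf j(u)}\big(y_u(s^{y_u})_k\big)=\pi^{\mathbf j(u)}(y_u)\quad\text{for all }u.$$
These equations say that $\Pi(s_kg_\theta)=\Pi(g_\theta)$, so $g_\theta$ is not light. By (ii),
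$$\mathbb P(g\text{ is active and light})\le Dp_L+1/M.$$

For any equivariant random set $X\subset G$ on the same probability space, invariance gives
$$\mathbb E\,|\{g\in X:\Pi(g)_e=e\}|=\sum_g\mathbb P(e\in X,\ \Pi(e)_e=g^{-1})=\mathbb P(e\in X).$$
Hence the images of the active light elements have intensity at most $Dp_L+1/M$. The images of the elements that are not light have intensity at most $1/M$, since each has at least $M$ preimages. By (1), $\Sigma$ has intensity less than $\varepsilon$.

**Step 4: the map.** Give each $v\in G$ a list of labels. If $r(v)$ is poor, the list is $\{1,\dots,L\}$. Otherwise it consists of those $j\le L$ with
$$\omega^j(r(v))\in\bigcap_{u\in S}C_{y(\theta(vu^{-1}),u)}.$$
Every list has at least $D^2$ elements. The graph joining $gu$ to $gu'$, for $g\in G$ and distinct $u,u'\in S$, has degree less than $D^2$. We can therefore choose labels $j(v)$ from the lists greedily, so that adjacent vertices receive different labels. Put
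$$f(v)=\pi^{j(v)}(r(v))\in vF\operatorname{supp}\xi_k .$$

Given $g$, take $\theta=\theta(g)$ and $\mathbf j(u)=j(gu)$. Then $\mathbf j$ is injective and $r(gu)=g\theta_u$. By the definition of the lists, $g$ is active for $(\theta,\mathbf j)$. Thus $(f(gu))_u=\Pi_{\theta,\mathbf j}(g)\in\Sigma$, and Lemma 3.1 applies. ∎

### 3.4. Conclusion of the proof

Suppose that the nonincreasing sequence $\sup_{h\notin R}\|P_\mu^k\lambda(h)\|$ does not tend to zero.

Choose $d\ge1$ with $\mu^{*d}(e)>0$. Write $\mu^{*d}=t\delta_e+(1-t)\mu'$ with $0<t<1$ and $\mu'\in\operatorname{Prob}(G)$. Comparing binomial distributions shows that $\|\mu^{*(k+d)}-\mu^{*k}\|_1\to0$. Put
$$m_k=\frac1d\sum_{i=0}^{d-1}\mu^{*(k+i)},\qquad T_k=P_{m_k}.$$
Then $\|T_kP_\mu-T_k\|\to0$. Since $m_k\ge\mu^{*k}/d$, there are $\varepsilon>0$ and $h_k\notin R$ with $\|T_k\lambda(h_k)\|>2\varepsilon$.

The numerical radius is at least half the norm, and $T_k\lambda(h_k)$ has nonnegative matrix entries. So there are nonnegative unit vectors $\zeta_k\in\ell^2(G)$ such that the states $\phi_k=\langle T_k(\cdot)\zeta_k,\zeta_k\rangle$ satisfy $\phi_k(h_k)>\varepsilon$.

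Any pointwise cluster point of the functions $z\mapsto\phi_k(h_k^z)\in[0,1]$ is harmonic and has supremum $c\ge\varepsilon$. By Lemma 2.1 and a diagonal argument, we may pass to a subsequence and replace the $h_k$ by conjugates so that
$$\phi_k(h_k^z)\to c\qquad\text{for every }z\in G.$$

Let $\xi_k=\sum_ym_k(y)(\lambda(y)\zeta_k)^2\in\operatorname{Prob}(G)$. Two applications of the Cauchy–Schwarz inequality give
$$\phi_k(g)\le\sum_x\sqrt{\xi_k(x)\,\xi_k(g^{-1}x)}\le\big(2\|\xi_k\wedge g\xi_k\|_1\big)^{1/2}.$$
Replace $\xi_k$ by a finitely supported probability measure within $\ell^1$-distance $1/k$. Then $\liminf_k\|\xi_k\wedge h_k^z\xi_k\|_1\ge c^2/2$ for all $z$.

Let $h\in G^{\mathcal U}$ be the class of $(h_k)$. If $I=\{h^z:z\in G\}$ is infinite, Proposition 3.4 contradicts $\beta_n^{(2)}(G)\ne0$.

Otherwise the centralizer $G_0$ of $h$ in $G$ has finite index. Elements of $G$ with finite conjugacy class lie in $R$, so $h\notin G$. Every finite subset of $G_0$ commutes with $h_k$ for $\mathcal U$-almost all $k$. Its centralizer in $G$ is therefore infinite, and so is its centralizer in $G_0$.

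Enumerate $G_0$, and choose distinct commuting elements $a_1,a_2,\dots\in G_0$ such that $a_k$ commutes with the first $k$ elements of $G_0$. The classes of the sequences $(a_{k+i})_k$, $i\ge0$, form an infinite subset of $G_0^{\mathcal U}$ centralized by $G_0$. Følner sets of the abelian group $\langle a_1,a_2,\dots\rangle$ give measures $\xi_k'$ with $\|a_j\xi_k'-\xi_k'\|_1\le1/k$ for $j\le2k$. By Proposition 3.4, all ℓ²-Betti numbers of $G_0$ vanish. This contradicts $\beta_n^{(2)}(G_0)=[G:G_0]\,\beta_n^{(2)}(G)$, and proves the limit formula.

Part 1 follows from $\phi(h)=\phi(P_\mu^k\lambda(h))$. Part 2 follows because an amenable SRS $\eta$ defines the stationary state $g\mapsto\eta\{H:g\in H\}$ [HK, Lemma 2.3].

For parts 3 and 4, truncate a large convolution power of $\mu$. This gives a probability measure $m$ with finite support $Z$ such that $\|P_m\lambda(h)\|<1/2$ for all $h\notin R$. If all $h^z$, $z\in Z$, lie in one amenable subgroup, then $\|P_m\lambda(h)\|=1$, so $h\in R$. This is part 3. If $\pi$ is weakly contained in $\lambda$ and $v$ is a unit vector, then the conditions $\operatorname{Re}\langle\pi(h)\pi(z)v,\pi(z)v\rangle>1/2$, $z\in Z$, force $h\in R$. This is part 4. ∎

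## 4. Proof of Theorem B

### 4.1. Twisted lamplighter groups

For a countable group $A$ and an automorphism $\sigma$ of $A$, put
$$B=\bigoplus_{\mathbb Z^3}A,\qquad G(A,\sigma)=B\rtimes(\mathbb Z^3\times\langle\sigma\rangle).$$
Here $\mathbb Z^3$ translates the coordinates, and $\sigma$ acts in every coordinate. For $a\in A\setminus\{e\}$, let $Q(a)$ be the set of elements of $B$ having exactly one nontrivial coordinate, equal to $\sigma^i(a)$ for some $i$.

The next lemma is the usual stabilization of lamps [KV, CGS].

**Lemma 4.1.** *For every finitely supported generating measure on $G(A,\sigma)$, there is $h\in Q(a)$ with $\mathbb P(h^{w_n}\in Q(a)\text{ for all }n)>0$.*

*Proof.* There is $\ell$ such that the $B$-component of every $w_n$ is supported within distance $\ell$ of the projected trajectory in $\mathbb Z^3$. The projected walk is transient. By the Markov property, there is a starting point from which it avoids the ball of radius $\ell$ about the origin with positive probability. After translating, some site lies at distance more than $\ell$ from the whole trajectory with positive probability. Let $h$ have the value $a$ at that site. ∎

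We will construct $A$ so that one $\sigma$-orbit satisfies a Følner condition with a fixed error, while no amenable subgroup contains a definite proportion of any nontrivial $\sigma$-orbit.

### 4.2. Truncated wreath products

Let $A$ be a torsion-free group and let $S\subset A\setminus\{e\}$ be finite and symmetric. Put
$$\Gamma_S=\langle A,x\mid[x,sxs^{-1}]=e,\ s\in S\rangle=N_S\rtimes A.$$
Here $N_S$ is the right-angled Artin group on the generators $x_y=yxy^{-1}$, $y\in A$, in which $x_y$ commutes with $x_{ys}$ for $s\in S$. These are the standard approximations to $\mathbb Z\wr A$.

We use two standard facts about right-angled Artin groups [Ch]. They are torsion-free, so $\Gamma_S$ is torsion-free. Also, every element is represented by a *reduced* word, and nonempty reduced words are nontrivial. A word is reduced if it has no subword $x_y^{\pm1}vx_y^{\mp1}$ in which every letter of $v$ commutes with $x_y$.

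**Lemma 4.2.** *If $a,a'\in A\setminus\{e\}$ and $g\in\Gamma_S\setminus A$, then $\langle a,ga'g^{-1}\rangle$ is nonamenable.*

*Proof.* After conjugating $a'$ in $A$, we may assume that $g\in N_S\setminus\{e\}$. Let $X\subset A$ index the letters of a reduced word for $g$. Choose $m\ge1$ so that no nonzero power of $a^m$ or $a'^m$ lies in the finite set $X(S\cup\{e\})X^{-1}$. We show that $a^m$ and $ga'^mg^{-1}$ generate a free group of rank two.

A freely reduced word involving the second element has the form
$$y_0\,g\,y_1\,g^{-1}y_2\cdots g\,y_{2r-1}\,g^{-1}y_{2r},$$
where $y_1,\dots,y_{2r-1}$ are nonzero powers of $a^m$ or $a'^m$. Its $N_S$-component is the product of the blocks $p_ig^{\pm1}p_i^{-1}$, where $p_i=y_0\cdots y_i$ and $0\le i<2r$. Each block is a nonempty reduced word with letters indexed by $p_iX$. By the choice of $m$, letters from consecutive blocks never commute. The concatenation is therefore reduced, and hence nontrivial. ∎

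### 4.3. The inductive step

Let $\mathbb F$ be the free group on $(a_i)_{i\in\mathbb Z}$, with the shift $\sigma(a_i)=a_{i+1}$. For $U\subset\mathbb Z$, let $r_U$ be the endomorphism that fixes $a_i$ for $i\in U$ and kills the other generators. Note that $\sigma^nr_U=r_{U+n}\sigma^n$.

A quotient $A$ of $\mathbb F$ is *admissible* if it is torsion-free and $\sigma^{\pm1}$ and all the $r_U$ descend to it. A set $Y\subset A$ is *bounded* if $\bigcup_{n\in\mathbb Z}r_U\sigma^n(Y)$ is finite for every finite $U$.

We call $A$ *$\delta$-tight* if there is a bounded set $Y$ such that, for every finite $J\subset\mathbb Z$, some finitely supported $\xi\in\operatorname{Prob}(Y)$ satisfies
$$\|a_i\xi-\xi\|_1\le\delta\qquad(i\in J). \tag{2}$$

We will use the following observation.

**(∗)** Let $\xi$ be a probability measure on a group $E$, and let $C\le E$. Choose a representative $t$ of each coset $Ct$, taking it in $\operatorname{supp}\xi$ whenever possible. The map $ct\mapsto c$ is $C$-equivariant. It therefore sends $\xi$ to a probability measure on $C\cap(\operatorname{supp}\xi)(\operatorname{supp}\xi)^{-1}$ without increasing $\|c\xi-\xi\|_1$ for any $c\in C$.

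**Lemma 4.3.** *Let $A$ be admissible and $\delta$-tight, let $k\ge1$, and let $\varepsilon>0$. There is an admissible $(\delta+\varepsilon)$-tight quotient $A'$ of $\mathbb F$, mapping naturally onto $A$, such that the following holds for every word $w$ in $a_{-k},\dots,a_k$.*

*(a) If $w$ is trivial in $A$, then it is trivial in $A'$.*

*(b) If $w$ is nontrivial in $A$ and $0\le j<j'\le k$, then any conjugate of $\sigma^{5kj}(w)$ and any conjugate of $\sigma^{5kj'}(w)$ in $A'$ generate a nonamenable group.*

*Proof.* **Construction.** Consider the integer intervals $V_j=[-k,k]+5kj$, $0\le j\le k$, and let $V$ be their union. For a set $S$ to be chosen below, define $\rho:\mathbb F\to\Gamma_S$ by
$$\rho(a_i)=x^ja_ix^{-j}\quad(i\in V_j),\qquad\rho(a_i)=e\quad(i\notin V).$$
For each index $\alpha=(U,n)$ with $U\subset V$ and $n\in\mathbb Z$, put
$$\rho_\alpha=\rho\, r_U\sigma^n:\mathbb F\to\Gamma_S,\qquad\theta_\alpha=r_U\sigma^n:A\to A.$$
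Let $A'$ be the image of $\mathbb F$ in the torsion-free group $E=A\times\prod_\alpha\Gamma_S$ under the quotient map and the maps $\rho_\alpha$. The identity
$$\rho_{(U,n)}\,r_{U'}\sigma^m=\rho_{(U\cap(U'+n),\,n+m)} \tag{3}$$
shows that $A'$ is admissible.

**Proof of (a).** A translate of $[-k,k]$ meets at most one $V_j$. So each $\rho_\alpha(w)$ equals $x^j\theta_\alpha(w)x^{-j}$ for some $j$. It is therefore trivial if $w$ is trivial in $A$.

**Proof of (b).** The coordinate $\rho=\rho_{(V,0)}$ sends the two conjugates to
$$(gx^j)\,a\,(gx^j)^{-1}\quad\text{and}\quad(g'x^{j'})\,a'\,(g'x^{j'})^{-1},$$
with $a,a'\in A\setminus\{e\}$ and $g,g'\in\rho(\mathbb F)$. The exponent sum of $x$ is a homomorphism $\Gamma_S\to\mathbb Z$ that vanishes on $A$ and on $\rho(\mathbb F)$. Hence $(gx^j)^{-1}g'x^{j'}\notin A$, and Lemma 4.2 applies.

**Choice of $S$.** Let $Y$ witness the tightness of $A$. The set $Y_0=\bigcup_\alpha\theta_\alpha(Y)$ is finite and does not depend on $S$. For $v\in V_j$ and $y\in Y_0$ we have
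$$\rho(a_v)\,y=a_vy\;c(v,y),\qquad\text{where }c(v,y)=x_{(a_vy)^{-1}}^{\,j}\,x_{y^{-1}}^{-j}.$$
Choose $S$ so large that the finitely many generators of $N_S$ occurring here commute with each other.

Say that $\alpha=(U,n)$ *involves* $i$ if $i+n\in U$. Each $i$ is involved in at most $C=|V|2^{|V|}$ indices. The elements $c(v,y)$ generate an abelian group. Hence there is a finitely supported $\upsilon\in\operatorname{Prob}(N_S)$ with $\|c(v,y)\upsilon-\upsilon\|_1\le\varepsilon/C$ for all $v\in V$ and $y\in Y_0$.

**Tightness.** Given a finite set $J$, take $\xi\in\operatorname{Prob}(Y)$ satisfying (2). Sample $y$ from $\xi$. Independently, sample $c_\alpha$ from $\upsilon$ for each of the finitely many $\alpha$ involving an element of $J$, and put $c_\alpha=e$ for the other indices. Let $\xi'$ be the law of
$$\big(y,(\theta_\alpha(y)c_\alpha)_\alpha\big)\in E.$$
For $i\in J$, left multiplication by the generator $a_i$ of $A'$ replaces $y$ by $a_iy$. It replaces $c_\alpha$ by $c(i+n,\theta_\alpha(y))\,c_\alpha$ when $\alpha=(U,n)$ involves $i$, and leaves the other $c_\alpha$ unchanged. Consequently $\|a_i\xi'-\xi'\|_1\le\delta+\varepsilon$.

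Put $Y_1=Y_0(\operatorname{supp}\upsilon\cup\{e\})$ and $\Delta=Y\times\prod_\alpha Y_1$. By (∗), we may replace $\xi'$ by a finitely supported measure on $Y'=A'\cap\Delta\Delta^{-1}$. The set $Y'$ does not depend on $J$, and it remains to show that it is bounded.

Fix a finite $U'\subset\mathbb Z$, and consider the elements $r_{U'}\sigma^m(g)$ with $g\in Y'$ and $m\in\mathbb Z$. Their $A$-coordinates range over a finite set, because $Y$ is bounded. By (3), each of their other coordinates lies in the finite set $Y_1Y_1^{-1}$. Again by (3), the $(U,n)$-coordinate is trivial unless $U'+n$ meets $V$, and this happens for only finitely many indices. So there are only finitely many such elements. ∎

### 4.4. The group

Start with the abelianization $A_0=\bigoplus_{\mathbb Z}\mathbb Z$ of $\mathbb F$. It is admissible and $\frac12$-tight: let $Y$ consist of the vectors with entries in $\{0,1,2,3\}$, and use uniform measures on boxes.

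Obtain $A_k=\mathbb F/K_k$ from $A_{k-1}$ by Lemma 4.3, with parameters $k$ and $\varepsilon=2^{-k-1}$. Every $A_k$ is $1$-tight. Put
$$A=\mathbb F\Big/\bigcap_kK_k,\qquad G=G(A,\sigma).$$
Both groups are torsion-free. Let $\zeta\in B$ have the value $a_0$ at the origin and be trivial elsewhere. Then $G$ is generated by $\zeta$, $\sigma$ and $\mathbb Z^3$. By Lemma 4.3(a),
$$A\to A_{k-1}\ \text{ is injective on }\ \langle a_{-k},\dots,a_k\rangle. \tag{4}$$

**No finitely supported generating measure is C\*-simple.** By (4) and (∗), for every $k$ there is $\xi\in\operatorname{Prob}(A)$ with $\|a_i\xi-\xi\|_1\le1$ for $|i|\le k$. Take products of such measures over finitely many sites. For every finite $Q_0\subset Q(a_0)$ we obtain $\xi\in\operatorname{Prob}(B)$ with
$$\langle\lambda(q)\sqrt\xi,\sqrt\xi\rangle\ge\|q\xi\wedge\xi\|_1\ge\tfrac12\qquad(q\in Q_0).$$
Thus $\operatorname{sp}(Q(a_0))\ge\frac12$, and Lemmas 4.1 and 2.2 apply.

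**Every amenable SRS is trivial.** Let $\mu$ be any generating measure and let $\eta$ be an amenable $\mu$-SRS. For $h\ne e$, the function $f(z)=\eta\{H:h^z\in H\}$ is bounded and harmonic. Suppose that a finite set $Z$ has the following property:

> for every conjugate $h'$ of $h$, the events $\{h'^z\in H\}$, $z\in Z$, are almost surely disjoint.

Then $\sum_{z\in Z}f(yz)\le1$ for all $y$, and Lemma 2.1 gives $\sup f\le1/|Z|$. It suffices to find arbitrarily large such sets $Z$.

First let $h\in B$, and let $w$ be a nontrivial coordinate of $h$. Take any $k$ with $w\in\langle a_{-k},\dots,a_k\rangle$. By (4), $w$ is nontrivial in $A_{k-1}$. Put $Z=\{\sigma^{-5kj}:0\le j\le k\}$. Every conjugate $h'$ of $h$ has a coordinate of the form $\sigma^m(w')$, with $w'$ conjugate to $w$ in $A$. The corresponding coordinates of the elements $h'^z$ are $\sigma^m\sigma^{5kj}(w')$. Apply $\sigma^{-m}$ and project to $A_k$. Lemma 4.3(b) shows that any two of the elements $h'^z$ generate a nonamenable group, so $Z$ has the required property. We conclude that $H\cap B=\{e\}$ almost surely.

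Now let $h\notin B$. The group $G/B=\mathbb Z^4$ freely permutes the standard basis of the abelianization of $B$. Hence no conjugate $h'$ of $h$ commutes with a nonzero power of $\zeta$. The conjugates of $h'$ by $\zeta,\zeta^2,\dots,\zeta^k$ are therefore distinct, and they lie in one coset of $B$. Since $H\cap B=\{e\}$, at most one of them lies in $H$. So $Z=\{\zeta,\dots,\zeta^k\}$ works for every $k$, and $\eta=\delta_{\{e\}}$. ∎

## 5. Proof of Theorem C

### 5.1. Necessity

Let $(X,\nu)$ be the Poisson boundary of a generating measure $\mu$, and let $x_\infty$ be the boundary point of the walk. We use the following standard facts; see [HK, CGS].

- The action is nonsingular, and almost every stabilizer is amenable.
- For $\varphi\in L^\infty(X)$, almost surely $\int\varphi(w_nx)\,d\nu(x)\to\varphi(x_\infty)$.
- A stationary point $\phi$ of a compact convex metrizable $G$-space is the barycentre of an equivariant measurable map $x\mapsto\phi_x$.

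**Lemma 5.1.** *Let $x\mapsto Q_x\subset G\setminus\{e\}$ be measurable, with $Q_{gx}=gQ_xg^{-1}$. Then almost every $Q_x$ is empty or persistent.*

*Proof.* For a finite $Q_0\subset G$, put $U=\{x:Q_0\subset Q_x\}$. There are countably many such sets $U$, and we discard the null ones. If $\nu(U)>0$, the second fact provides $b_j\in G$ with $\nu(b_j^{-1}U)>1-2^{-j}$. By the Borel–Cantelli lemma and nonsingularity, for almost every $x$ and every $z\in G$ we have $b_jzx\in U$ for all large $j$. This says that $q^{b_jz}\in Q_x$ for all $q\in Q_0$. ∎

For (a), let $\phi$ be a stationary state with $\phi(h)\ne0$ for some $h\ne e$. Choose $t\in\mathbb C$ with $|t|=1$ and $t\phi(h)=2c>0$. Put
$$Q_x=\{g\ne e:\operatorname{Re}\,t\phi_x(g)>c\}.$$
With positive probability $Q_x$ contains $h$, and is therefore persistent. Evaluating $\phi_x$ on $\lambda(m)$, for $m\in\operatorname{Prob}(Q_x)$, shows that $\operatorname{sp}(Q_x)\ge c$.

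For (b), let $\eta$ be an amenable SRS with $\eta\{H:h\in H\}=2c>0$ for some $h\ne e$. Put $Q_x=\{g\ne e:\eta_x\{H:g\in H\}>c\}$. Again $Q_x$ is persistent with positive probability. Every $m\in\operatorname{Prob}(Q_x)$ satisfies $\int m(H)\,d\eta_x(H)\ge c$, so $\operatorname{am}(Q_x)\ge c$.

For (c), the stabilizers of a non-free Poisson boundary form a nontrivial amenable boundary SRS. Given any such SRS $x\mapsto H_x$, apply Lemma 5.1 to $Q_x=H_x\setminus\{e\}$.

### 5.2. Sufficiency

If a persistent set generates a subgroup $H$, then $H\setminus\{e\}$ is also persistent. The remaining implications therefore follow from Lemma 2.2 and the next lemma. Its proof combines the method of records [FHTV, CGS] with Følner steps as in [KV, Al].

**Lemma 5.2.** *Let $Q$ be persistent and let $h\in Q$. There is a fully supported $\mu$ with $\mathbb P(h^{w_n}\in Q\text{ for all }n)>0$. If $Q\cup\{e\}$ is an amenable subgroup, we can also arrange that $h$ fixes a set of positive measure in the Poisson boundary.*

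*Proof.* List $G=\{c_1,c_2,\dots\}$. We define increasing finite sets $Q_k\subset Q$ and $T_k\subset G$, starting from $Q_0=\{h\}$ and $T_0=\{e\}$.

At stage $k\ge1$, let $Z_k$ be the set of products of $k$ elements of $T_{k-1}$. In the general case put $\Phi_k=\{e\}$. In the amenable case choose a nonempty finite $\Phi_k\subset Q\cup\{e\}$ with $|q\Phi_k\triangle\Phi_k|\le|\Phi_k|/k$ for all $q\in Q_{k-1}$. By persistence there is $b_k$ such that
$$Q_k:=Q_{k-1}\cup\{q^{ub_kz}:q\in Q_{k-1},\ u\in\Phi_k,\ z\in Z_k\}\subset Q.$$
Put $T_k=T_{k-1}\cup\Phi_kb_k\cup\{c_k\}$.

A $\mu$-distributed step is sampled as follows. Choose a *level* $\ell\ge1$ with $\mathbb P(\ell\ge k)=k^{-1/2}$. With probability $2^{-\ell}$ the step is *exceptional* and equals $c_\ell$. Otherwise it is *regular* and uniformly distributed on $\Phi_\ell b_\ell$.

Let $M_n$ be the largest level among the first $n$ steps. Let $\mathcal E$ be the event that, for every $n\ge1$, we have $M_n\ge n$, exactly one of the first $n$ steps has level $M_n$, and that step is regular.

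To see that $\mathbb P(\mathcal E)>0$, condition on the first step being regular of level $K$. Note that $\mathbb P(\ell=k\mid\ell\ge k)\le1/k$. If $\mathcal E$ fails, one of the following occurs.

- For some $n>K$ we have $M_n<n$. This has probability at most $\sum_{n>K}(1-n^{-1/2})^{n-1}$.
- For some $k\ge K$, the first two steps of level at least $k$ both have level $k$. This has probability at most $1/K+\sum_{k>K}k^{-2}$.
- For some $k>K$, the first step of level at least $k$ is exceptional of level $k$. This has probability at most $2^{-K}$.

The sum of these bounds tends to zero as $K\to\infty$, so $\mathbb P(\mathcal E)>0$.

On $\mathcal E$ we have $h^{w_n}\in Q_{M_n}$ for all $n$, by induction. Indeed, let $k=M_n$, and let $j\le n$ be the time of the step of level $k$. Then $h^{w_{j-1}}\in Q_{k-1}$ and $g_j\in\Phi_kb_k$. Also $g_{j+1}\cdots g_n\in Z_k$, because $n\le k$. This proves the first assertion.

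Now consider the amenable case. Let $\varphi$ be a measurable function on the Poisson boundary with $|\varphi|\le1$. Put
$$f(g)=\int\varphi(gx)\,d\nu(x),\qquad\Delta=\varphi(hx_\infty)-\varphi(x_\infty).$$
The bounded martingale $f(hw_n)-f(w_n)$ converges to $\Delta$.

Let $\tau_k$ be the first time of a step of level at least $k$. Let $\mathcal H_k$ be the σ-algebra generated by $\tau_k$, all data of the earlier steps, and the level and kind (regular or exceptional) of step $\tau_k$. These σ-algebras increase and together determine the walk. Hence $\mathbb E[\Delta\mid\mathcal H_k]\to\Delta$ almost surely.

On $\mathcal E$, step $\tau_k$ is regular of some level $\ell\ge k$, and $d=w_{\tau_k-1}$ satisfies $h^d\in Q_{\ell-1}$. By optional stopping, on $\mathcal E$ we have
$$\big|\mathbb E[\Delta\mid\mathcal H_k]\big|=\frac1{|\Phi_\ell|}\Big|\sum_{u\in\Phi_\ell}\big(f(d\,h^d\,ub_\ell)-f(d\,ub_\ell)\big)\Big|\le\frac1k .$$
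Thus $\Delta=0$ almost surely on $\mathcal E$. Letting $\varphi$ run over a countable family that separates points, we obtain $hx_\infty=x_\infty$ almost surely on $\mathcal E$. ∎

## 6. Proof of Corollary D

Theorem B shows that (II) does not imply (I).

Next let $A$ be the free group on $a_0,a_1,a_2$, let $\sigma$ permute this basis cyclically, and put $G=G(A,\sigma)$. The set $Q(a_0)$ is covered by three abelian subgroups, so $\operatorname{am}(Q(a_0))\ge1/3$. By Lemmas 4.1 and 2.2, every finitely supported generating measure has a nontrivial amenable SRS. By ergodic decomposition it has a nontrivial ergodic one.

Let $H\le G$ be amenable, and put $H_1=H\cap H^\sigma\cap H^{\sigma^2}$. Each coordinate projection of $H_1\cap B$ is a $\sigma$-invariant amenable subgroup of $A$, hence cyclic. Since $\sigma$ has odd order, it fixes this subgroup pointwise. But $\sigma$ fixes no nonempty reduced word. Therefore $H_1\cap B=\{e\}$.

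Let $\zeta\in B$ have the value $a_0$ at the origin and be trivial elsewhere. If $g\in H_1\cap H_1^\zeta$, then $\zeta g\zeta^{-1}g^{-1}\in H_1\cap B$, so $g$ commutes with $\zeta$. The group $G/B$ freely permutes the standard basis of the abelianization of $B$. Hence $g\in B$, and so $g=e$.

Thus every amenable subgroup of $G$ has six conjugates with trivial intersection. It follows that $G$ has no amenable normalish subgroup and no nontrivial finite normal subgroup. No amenable subgroup $H$ contains a persistent set either, since persistence would make $\bigcap_{z\in Z}zHz^{-1}$ nontrivial for every finite $Z$. By Theorem C(c), $G$ satisfies (III) but not (II).

Finally, $G(F_2,\mathrm{id})=F_2\wr\mathbb Z^3$ is C\*-simple; see [CGS, Section 3.1]. For $a\ne e$, the set $Q(a)$ generates an abelian subgroup. It is persistent: take $b$ to be a translation that moves the supports of the elements of $Q_0$ away from the lamps of the elements of $Z$. By Theorem C(c), this group satisfies (IV) but not (III). ∎

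**Remark.** If $H$ satisfies the hypothesis of [CGS, Theorem A], then $H\setminus\{e\}$ is persistent. That hypothesis is verified in [CGS] for a nontrivial abelian subgroup of Thompson's group $F$. By Theorem C(c), $F$ has a Poisson boundary on which its action is not essentially free.
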